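\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Part #1: #2}\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\G}{\mathcal G}
\newcommand{\Hr}{\widetilde H}

\title{Moduli spaces of points on spheres and their compactifications:
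integral homology and homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botvinnik and Suciu \cite{BS} studied the moduli space $\M_\ell(S^n)$ of $\ell$
distinct points on the $n$-sphere up to M\"obius transformations, and compactified
it by stable trees of spheres. They calculated the rational cohomology of these
spaces in several ranges. We determine the homology over the integers, for all
$\ell$ and all $n\ge2$.
\begin{enumerate}
\item All torsion in the homology of the compactification $\Mbar_\ell(S^n)$ has
order two. Over every field the Betti numbers are sums over forests, and the mod
$2$ cohomology has an explicit monomial basis.
\item The one-point compactification of $\M_\ell(S^n)$ is homotopy equivalent to an
explicit wedge of suspended Kendall shape spaces, and so is the double suspension
of $\M_\ell(S^n)$.
\end{enumerate}
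These results carry the integral calculations of Keel and of
Etingof--Henriques--Kamnitzer--Rains and Rains to spheres of every dimension. Over
$\Q$ they also give the Betti numbers that were left open in \cite{BS}.
\end{abstract}

\section{Introduction}

The homology of the moduli space of stable pointed rational curves is known over
the integers, both for the complex points and for the real points. Keel \cite{Keel}
presented $\overline M_{0,\ell}(\C)$ as an iterated blow-up and calculated its
cohomology ring, which has no torsion. Yuzvinsky \cite{Yuz}, working with the
wonderful models of De Concini and Procesi \cite{DP}, found a monomial basis of this
ring indexed by decorated forests. The real locus turned out to be harder. Etingof,
Henriques, Kamnitzer and Rains \cite{EHKR} calculated the rational and the mod $2$
cohomology of $\overline M_{0,\ell}(\R)$ and showed that there is no torsion of
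order four. Rains \cite{Rains} completed the calculation by excluding odd torsion.

Both spaces parameterize points on a round sphere up to conformal maps, and this
moduli problem makes sense in every dimension. For $\ell\ge4$ write
\[
\M_\ell(S^n)=\operatorname{Conf}_\ell(S^n)/\text{M\"ob}(S^n),
\]
where the M\"obius group includes the reflections. Then
$\M_\ell(S^1)=M_{0,\ell}(\R)$, and $\M_\ell(S^2)$ is the quotient of
$M_{0,\ell}(\C)$ by conjugation. If we send the last point to infinity,
$\M_\ell(S^n)$ becomes the space of similarity classes of $\ell-1$ distinct points
in $\R^n$. It is the collision-free part of one of Kendall's unoriented shape
spaces. When collisions are allowed, the homology of shape spaces was calculated by
Kendall, Barden, Carne and Le \cite{KBCL}.

Recently Botvinnik and Suciu \cite{BS} constructed a compactification of
Deligne--Mumford type. Four distinct points $x_i,x_j,x_k,x_l$, with mutual distances
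$d_{ij}$, have the M\"obius invariant
\begin{equation}\label{eq quartet}
[\,d_{ij}d_{kl}:d_{ik}d_{jl}:d_{il}d_{jk}\,]\in\R P^2 .
\end{equation}
The \emph{quartet compactification} $\Mbar_\ell(S^n)$ is the closure of the image of
$\M_\ell(S^n)$ under all these invariants. Its points are stable trees of
$n$-spheres, each sphere being taken up to its own M\"obius group
\cite[Theorem D]{BS}. These spaces are singular in general. For $n\ge3$ a
configuration which lies on a subsphere of codimension two has a stabilizer of
positive dimension, and Poincar\'e duality is lost even over $\Q$.

The topology is simple when $n\ge\ell-3$. In the remaining range the calculations
of \cite{BS} are rational. They give $H^*_c(\M_\ell(S^n);\Q)$ for $n=\ell-4$ and for
$(\ell,n)=(8,3)$. The other cases with $n\ge3$ are stated there as open, the first
two being $\M_9(S^3)$ and $\M_9(S^4)$. They also give the rational Betti numbers of
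$\Mbar_\ell(S^n)$, as sums over forests, for $n\not\equiv1\pmod4$. For
$n\equiv1\pmod 4$ the problem is reduced to an injectivity statement, which is
verified in a range.

In this work we calculate the integral homology of both spaces, with no restriction
on $\ell$ or on $n\ge2$.

\subsection{Main results}

Let $X_{r,d}=(\R^r)^d/O(r)$ be the cone of positive semidefinite $d\times d$
matrices of rank at most $r$. For $d\ge1$ its base
$K_{r,d}=(X_{r,d}\setminus0)/\R_{>0}$ is the shape space of $d+1$ points in $\R^r$.

For $Q\subseteq\{2,\dots,d\}$ write $\|Q\|$ for the sum of its elements. We call $Q$
\emph{balanced} if it contains both or neither of $2s$ and $2s+1$ whenever
$3\le 2s+1\le d$. For a field $\kk$ and $r,d\ge1$ put
\[
p^\kk_{r,d}(t)=\sum_Q t^{\|Q\|}.
\]
Here $Q$ runs over all $r$-element subsets of $\{2,\dots,d\}$ if
$\operatorname{char}\kk=2$, and over the balanced ones otherwise. We set
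$p^\kk_{r,0}=1$.

A \emph{forest} on a finite set $I$ is a collection $F$ of subsets of $I$, each with
at least two elements, such that any two of them are nested or disjoint. It may be
empty, and it may contain $I$. The \emph{children} of $B\in F$ are the maximal
members of $F$ properly contained in $B$, together with the elements of $B$ which
lie in none of them. We denote the number of children by $d_F(B)+1$.

\begin{thm}\label{thm compact}
Let $n\ge2$ and $\ell\ge4$.
\begin{itemize}
\item[(a)] For every field $\kk$ the Poincar\'e polynomial of $\Mbar_\ell(S^n)$ is
\begin{equation}\label{eq forest formula}
P^\kk_\ell(t)=\sum_F\ \prod_{B\in F}t^{-1}p^\kk_{n,d_F(B)}(t),
\end{equation}
where $F$ runs over the forests on $\{1,\dots,\ell-1\}$.
\item[(b)] The torsion of $H_*(\Mbar_\ell(S^n);\Z)$ is annihilated by $2$. Thus
$H_i(\Mbar_\ell(S^n);\Z)\cong\Z^{b_i}\oplus(\Z/2)^{c_i}$, where
\[
\sum_i b_it^i=P_\ell^\Q(t),\qquad
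\sum_ic_it^i=\frac{P_\ell^{\F_2}(t)-P_\ell^{\Q}(t)}{1+t}.
\]
\end{itemize}
\end{thm}

For $\kk=\Q$ and $n\not\equiv1\pmod4$, formula \eqref{eq forest formula} is due to
Botvinnik and Suciu (see \cite[Theorems G and H]{BS} for $n\equiv2,3$).

The shape of the points labelled by a subset $B$, relative to the point at infinity,
gives a map $\Mbar_\ell(S^n)\to K_{n,|B|-1}$. For each $n$-element set
$Q\subseteq\{2,\dots,|B|-1\}$ the target has a canonical mod $2$ cohomology class of
degree $\|Q\|-1$, see Definition \ref{dfn chi}. Let $\chi_{B,Q}$ be its pullback. The
following theorem is the analogue of Yuzvinsky's basis.

\begin{thm}\label{thm basis}
Let $n\ge2$ and $\ell\ge4$. The monomials $\prod_{B\in F}\chi_{B,Q_B}$, where $F$ is
a forest on $\{1,\dots,\ell-1\}$ and each $Q_B$ is an $n$-element subset of
$\{2,\dots,d_F(B)\}$, form a basis of $H^*(\Mbar_\ell(S^n);\F_2)$.
\end{thm}

For the open moduli space we obtain homotopy types. Write $Y^+$ for the one-point
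compactification of $Y$, and $Y_+$ for $Y$ with a disjoint base point. Thus
$X_{r,0}^+=S^0$, and for $d\ge1$ the space $X_{r,d}^+$ is the unreduced suspension of
$K_{r,d}$. Put $N=\ell-3$ and define integers $a_c$ by
\[
\sum_{c=0}^{N}a_cx^c=(1+2x)(1+3x)\cdots(1+(\ell-2)x).
\]

\begin{thm}\label{thm open}
For $n\ge2$ and $\ell\ge5$ there are homotopy equivalences
\[
\M_\ell(S^n)^+\simeq\bigvee_{c=0}^N\big(\Sigma^NX^+_{n-1,N-c}\big)^{\vee a_c},
\qquad
\Sigma^2\big(\M_\ell(S^n)_+\big)\simeq
\bigvee_{c=0}^N\big(\Sigma^2X^+_{n-1,c}\big)^{\vee a_c}.
\]
The torsion in the Borel--Moore homology and in the ordinary homology of
$\M_\ell(S^n)$ is annihilated by $2$. Over a field $\kk$ their Poincar\'e polynomials
are, respectively,
\[
t^N\sum_ca_c\,p^\kk_{n-1,N-c}(t)\qquad\text{and}\qquad\sum_ca_c\,p^\kk_{n-1,c}(t).
\]
\end{thm}

The remaining space $\M_4(S^n)$ is a triangle without its vertices
\cite[Section 1.2]{BS}. We do not determine the integral cohomology rings or the
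action of the symmetric group.

\subsection{The method}

As in Keel's calculation, we reach $\Mbar_\ell(S^n)$ from a shape space by resolving
one collision at a time. Formula \eqref{eq forest formula} amounts to saying that
every step is surjective on homology. For a blow-up of a complex manifold this
follows from Poincar\'e duality. Here the spaces are singular, and for $n=1$ the
statement is false over $\Q$ (Remark \ref{rmk n=1}).

The shape space is a manifold along the configurations which span $\R^n$. Over this
open set the boundary of the compactification has codimension at least two, because a
bubble can be rotated, and so the duality argument works there. A configuration
which does not span $\R^n$ has a spare coordinate, and by using this coordinate we
can cone off all such configurations. We show that, as a consequence, every homology
class is detected on spanning configurations of suitable subsets of the points. This
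transfers the splitting from the open set to the whole space. The use of all subsets
at once is related to the decomposition into primitive classes in
\cite[Theorem G]{BS}. Their argument rests on the parity of the rational classes,
while mod $2$ there are classes of both parities.

For Theorem \ref{thm open} we fix three of the points, which reduces the M\"obius
group to $O(n-1)$. We then show that the classical splittings of configuration spaces
and of subspace arrangements (compare \cite{Arnold,Cohen,ZZ}) can be made
$O(n-1)$-equivariant.

\subsection{Structure of the paper}

Section \ref{sec review} reviews shape spaces and gives the description of the
quartet compactification that we use. Theorems \ref{thm compact} and \ref{thm basis}
are proven in Section \ref{sec compact}, and Theorem \ref{thm open} in Section
\ref{sec open}. Section \ref{sec computations} contains examples and an application
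to oriented shapes in $\R^3$.

\section{Review of shape spaces and the quartet compactification}\label{sec review}

The spaces in this section and the next are locally compact and semialgebraic. We use
the standard facts on triangulation and dimension of such sets \cite{BCR}. In these
two sections $H_*$ denotes Borel--Moore homology \cite{Bredon}, which agrees with
ordinary homology on compact spaces. It is covariant for proper maps, it restricts to
open subsets, and these two operations commute.

\subsection{The homology of shape spaces}

The next proposition, and the cells used in its proof, go back to \cite{KBCL}; see
also \cite[Theorem F]{BS} for the rational statement. We include a proof in the form
that we need.

\begin{prop}\label{prop shape}
Let $r,d\ge1$. The torsion of $H_*(X_{r,d};\Z)\cong\Hr_{*-1}(K_{r,d};\Z)$ is
annihilated by $2$, and the Poincar\'e polynomial of $H_*(X_{r,d};\kk)$ is
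$p^\kk_{r,d}$.
\end{prop}

\begin{proof}
We view $X_{r,d}$ as the set of tensors $\sum_{i=1}^ru_i\otimes u_i$ with
$u_i\in\R^d$. Let $\R^q\subseteq\R^d$ be the span of the first $q$ basis vectors, and
let $\R^q_+\subset\R^q$ be the half-space in which the $q$-th coordinate is positive.
By the Cholesky decomposition every element of $X_{r,d}$ is uniquely of the form
$\sum_{q\in Q}u_q\otimes u_q$, where $Q\subseteq\{1,\dots,d\}$, $|Q|\le r$ and
$u_q\in\R^q_+$. This divides $X_{r,d}$ into open cells $e_Q$ of dimension $\|Q\|$.

For $r=1$ we have $X_{1,d}=\R^d/\pm1$, with one cell $e_q$ in each dimension
$0\le q\le d$. With suitable orientations its cellular differential is
\begin{equation}\label{eq differential}
\partial e_1=e_0,\qquad\partial e_{2s}=0,\qquad\partial e_{2s+1}=2e_{2s}\quad(s\ge1).
\end{equation}
Consider the proper map $\sigma\colon(X_{1,d})^r\to X_{r,d}$ given by addition.
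Suppose that a point of $e_{q_1}\times\dots\times e_{q_r}$ is sent to $e_Q$. For each
$j\ge0$ the image of this tensor in $(\R^d/\R^j)^{\otimes2}$ has rank
$\#\{q\in Q:q>j\}$, and this rank is at most $\#\{i:q_i>j\}$. Summing over $j$ gives
$\|Q\|\le\sum q_i$. Equality holds only if the non-zero $q_i$ are distinct and form
the set $Q$, and then the product cell is mapped homeomorphically onto $e_Q$. It
follows that the skeleta of $X_{r,d}$ are closed, that the closure of a cell adds only
cells of smaller dimension, and that $\sigma$ is cellular and surjective on chains.

Let $\Lambda$ be the graded commutative ring generated by $e_1,\dots,e_d$, where
$\deg e_q=q$ and $e_q^2=0$. Give it the differential \eqref{eq differential}, with
$e_0=1$. Since $\sigma$ is symmetric, the above identifies the cellular complex of
$X_{r,d}$ with the span of the monomials of length at most $r$ in $\Lambda$. Let
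$\Lambda'$ be the subring generated by $e_2,\dots,e_d$. Its differential preserves the
length of a monomial. Hence the cellular complex is
\begin{equation}\label{eq split complex}
\big((\Z e_1\xrightarrow{\ 1\ }\Z e_0)\otimes\Lambda'_{<r}\big)\ \oplus\ \Lambda'_r ,
\end{equation}
where the subscripts refer to length. The first summand is acyclic.

The complex $\Lambda'$ is the tensor product of the complexes
\[
\Z\ \oplus\ (\Z e_{2s+1}\xrightarrow{\ 2\ }\Z e_{2s})\ \oplus\ \Z e_{2s}e_{2s+1},
\qquad 3\le 2s+1\le d,
\]
and, if $d$ is even, of $\Z\oplus\Z e_d$. So $\Lambda'_r$ has one direct summand
$\Z e_Q$ for each balanced $Q$, and each of its other summands has a tensor factor
$\Z\xrightarrow{2}\Z$. On the latter summands multiplication by $2$ is null-homotopic.
Finally, the differential of $\Lambda'_r$ vanishes mod $2$. All the claims follow.
\end{proof}

For a real vector space $U\ne0$, let $K_r(U)$ be the space of non-zero tensors
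$\sum_{i=1}^ru_i\otimes u_i$, with $u_i\in U$, up to positive scaling. It is functorial
for linear injections.

\begin{dfn}\label{dfn chi}
For an $r$-element set $Q\subseteq\{2,\dots,d\}$, let
$\chi_Q\in\Hr^{\|Q\|-1}(K_{r,d};\F_2)$ be the class of the cochain dual to $e_Q$. By
\eqref{eq split complex} these classes form a basis.
\end{dfn}

\begin{obs}\label{obs chi}
A coordinate reflection preserves each cell $e_Q$, so both components of $GL_d(\R)$
fix $\chi_Q$. Hence $\chi_Q$ is defined on $K_r(U)$ whenever $\dim U\ge\max Q$. In
suitable bases every linear injection is the standard one, which is an inclusion of
cells. Therefore a linear injection between two such spaces pulls $\chi_Q$ back to
$\chi_Q$.
\end{obs}

From now on $n\ge2$ is fixed. For a finite set $A$ with $|A|\ge2$, let $K(A)$ be the
space of non-constant maps $A\to\R^n$ up to similarity. Taking the $n$ coordinate
functions as the vectors $u_i$ identifies it with $K_n(\R^A/\R)\cong K_{n,|A|-1}$. A
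point of $K(A)$ is also the same as a table of distances up to scaling. Its
\emph{rank} is the dimension of the affine span of the configuration. We write
$K^\circ(A)$ for the open subset of rank $n$, which may be empty.

\begin{lem}\label{lem raise}
With any coefficients, the restriction $\Hr_*(K(A))\to H_*(K^\circ(A))$ is injective.
\end{lem}

\begin{proof}
Put $U=\R^A/\R$. The complement of $K^\circ(A)$ is $K_{n-1}(U)$. Choose
$0\ne\xi\in U$. The homotopy $T\mapsto(1-t)T+t\,\xi\otimes\xi$ contracts $K_{n-1}(U)$
to a point inside $K_n(U)$. Thus $H_i(K_{n-1}(U))\to H_i(K_n(U))$ vanishes for $i>0$,
and the exact sequence of the pair gives injectivity in positive degrees. The space
$K(A)$ is connected, being the image of a sphere of positive dimension, so
$\Hr_0(K(A))=0$.
\end{proof}

\subsection{The compactification and its boundary strata}

For a finite set $I$ with $|I|\ge2$, let $\M(I)\subseteq K(I)$ be the dense open set of
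injective configurations. Following the construction of \cite{DP}, let $\Mbar(I)$ be
the closure of $\M(I)$ in
\[
\prod_{B\subseteq I,\ |B|\ge2}K(B).
\]
For $|I|=1$ we take $\Mbar(I)$ to be a point. We write $y=(y_B)$ for a point of
$\Mbar(I)$. By continuity,
\begin{equation}\label{eq compatible}
\text{if $B\subseteq B'$ and $y_{B'}$ is not constant on $B$, then $y_B=y_{B'}|_B$.}
\end{equation}
For $C\subseteq I$, omitting coordinates gives a forgetful map $\Mbar(I)\to\Mbar(C)$.

The next two lemmas are versions of parts of \cite[Theorem D]{BS}.

\begin{lem}\label{lem identification}
If $I=\{1,\dots,\ell-1\}$, then $\Mbar(I)$ is homeomorphic to $\Mbar_\ell(S^n)$.
\end{lem}

\begin{proof}
Send the $\ell$-th point to infinity, so that $\M_\ell(S^n)=\M(I)$. Both spaces are
compact and metrizable, so it suffices to show that a sequence in $\M(I)$ converges in
one of them if and only if it converges in the other. For a quartet which contains
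$\infty$, the invariant \eqref{eq quartet} is the shape of the triangle formed by the
other three points.

Suppose that all triangle shapes converge. Then the ratio of any two distances with a
common endpoint converges in $[0,\infty]$. Given $B$, choose $i,j\in B$ such that
$d_{ij}$ is the diameter of $B$ along a subsequence. Let $k,l\in B$ be distinct. After
passing to a further subsequence, and possibly exchanging $i$ and $j$, we have
$d_{ki}\ge d_{ij}/2$. So $d_{kl}/d_{ki}$ and $d_{ki}/d_{ij}$ are bounded along a
subsequence, and their limits along the whole sequence are finite. Hence
$d_{kl}/d_{ij}$ has a finite limit, and the shape of $B$ converges.

Conversely, suppose that all shapes converge, and let $B=\{i,j,k,l\}\subseteq I$. If
one of the three products in \eqref{eq quartet} is non-zero at the limit $y_B$, then
the invariant converges. Otherwise $y_B$ identifies exactly three points, say $i,j,k$.
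Then the ratios of $d_{il},d_{jl},d_{kl}$ tend to $1$, and \eqref{eq quartet} converges
to the limiting shape of the triangle $ijk$.
\end{proof}

Let $A\subsetneq I$ with $|A|\ge2$, and let $q\colon I\to I/A$ be the map which
collapses $A$ to one element $[A]$. For $z\in\Mbar(I/A)$ and $w\in\Mbar(A)$ put
\begin{equation}\label{eq gluing}
\gamma_A(z,w)_B=\begin{cases}w_B,&B\subseteq A,\\ z_{q(B)}\circ q,&B\not\subseteq A.\end{cases}
\end{equation}

\begin{lem}\label{lem gluing}
The map $\gamma_A$ sends $\Mbar(I/A)\times\Mbar(A)$ onto the closed set
\[
D_A=\{y\in\Mbar(I):\ y_{A\cup\{x\}}\text{ is constant on $A$ for every }x\in I\setminus A\}.
\]
The union of the sets $D_A$ is $\Mbar(I)\setminus\M(I)$.
\end{lem}

\begin{proof}
If $z$ and $w$ are injective configurations, then $\gamma_A(z,w)$ is the limit of
$z\circ q+\epsilon w$ as $\epsilon\to0$, where $w$ is extended by zero. By continuity
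the image of $\gamma_A$ lies in $\Mbar(I)$, and hence in $D_A$.

Conversely, let $y\in D_A$ and choose $a\in A$. Let $w$ and $z$ be the images of $y$
under the forgetful maps to $A$ and to $(I\setminus A)\cup\{a\}\cong I/A$. Along a
sequence in $\M(I)$ which converges to $y$ we have $\operatorname{diam}(A)/d_{ax}\to0$
for every $x\notin A$. So for $B\not\subseteq A$, moving the points of $A$ to the
position of $a$ does not change the limiting shape of $B$. Thus $y=\gamma_A(z,w)$.

If $y_I$ is injective, then \eqref{eq compatible} shows that $y\in\M(I)$ and that $y$
lies in no $D_A$. Otherwise it shows that $y\in D_A$ for any fiber $A$ of $y_I$ with at
least two elements.
\end{proof}

\section{Partial compactifications and the homology of $\Mbar_\ell(S^n)$}\label{sec compact}

In this section the coefficients lie in a field $\kk$, and we use the K\"unneth
isomorphism without comment.

\begin{dfn}
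A \emph{family} on a non-empty finite set $I$ is a collection $\G$ of subsets of $I$,
each with at least two elements, which is closed under passing to larger subsets. Let
$Y(\G)$ be the image of $\Mbar(I)$ in $\prod_{B\in\G}K(B)$.

If $\G\ne\emptyset$, then $I\in\G$, and we let $Y^\circ(\G)\subseteq Y(\G)$ be the open
set where $y_I$ has rank $n$. If $\G=\emptyset$, then $Y(\G)$ is a point. In this case
we put $Y^\circ(\G)=Y(\G)$ when $|I|=1$, and $Y^\circ(\G)=\emptyset$ when $|I|\ge2$.
\end{dfn}

We have $Y(\{I\})=K(I)$. The maximal family gives $\Mbar(I)$, and we denote the
corresponding open set by $\Mbar{}^\circ(I)$.

A \emph{step} on $I$ is a pair $(\G,A)$ in which $\G$ is a non-empty family,
$A\notin\G$, and $\G'=\G\cup\{A\}$ is a family. Every non-empty family lies on a chain
of steps from $\{I\}$ to the maximal family. In a step, $\G$ contains every set which
properly contains $A$, and it contains no subset of $A$. Put
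\[
\G/A=\{q(B):B\in\G\}.
\]
This is a non-empty family on $I/A$. It consists of the members of $\G$ which are
disjoint from $A$, and of all sets of size at least two which contain $[A]$.

\begin{lem}\label{lem step}
For a step $(\G,A)$ let $\pi\colon Y(\G')\to Y(\G)$ be the projection. There is a closed
subset $Z\cong Y(\G/A)$ of $Y(\G)$ such that $\pi^{-1}(Z)=Z\times K(A)$, and $\pi$ is a
homeomorphism over the complement of $Z$. There are long exact sequences
\begin{align}
\cdots\to H_*(Y(\G/A))\otimes\Hr_*(K(A))&\xrightarrow{\ \iota\ }H_*(Y(\G'))
\xrightarrow{\ \pi_*\ }H_*(Y(\G))\to\cdots,\label{eq les}\\
\cdots\to H_*(Y^\circ(\G/A))\otimes\Hr_*(K(A))&\xrightarrow{\ \iota^\circ\ }
H_*(Y^\circ(\G'))\xrightarrow{\ \pi^\circ_*\ }H_*(Y^\circ(\G))\to\cdots,\label{eq les open}
\end{align}
in which $\iota$ and $\iota^\circ$ are induced by the inclusion of $\pi^{-1}(Z)$.
\end{lem}

\begin{proof}
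The conditions which define $D_A$ involve only coordinates in $\G$. They define a closed
set $Z\subseteq Y(\G)$ whose preimage in $\Mbar(I)$ is $D_A$. Outside $Z$ the coordinate
$y_A$ is determined by \eqref{eq compatible}. So there $\pi$ is a proper bijection, hence
a homeomorphism.

The map $z\mapsto(z_{q(B)}\circ q)_{B\in\G}$ is injective on $Y(\G/A)$, and by Lemma
\ref{lem gluing} its image is $Z$. Since $\Mbar(A)\to K(A)$ is onto, \eqref{eq gluing}
also gives $\pi^{-1}(Z)=Z\times K(A)$. We obtain a Mayer--Vietoris sequence
\[
\cdots\to H_*(Z\times K(A))\to H_*(Y(\G'))\oplus H_*(Z)\to H_*(Y(\G))\to\cdots.
\]
The map $H_*(Z\times K(A))\to H_*(Z)$ is onto, with kernel $H_*(Z)\otimes\Hr_*(K(A))$.
This gives \eqref{eq les}. The configurations $z_{I/A}$ and $z_{I/A}\circ q$ have the same
rank, so $Z\cap Y^\circ(\G)=Y^\circ(\G/A)$. The same argument over $Y^\circ(\G)$ gives
\eqref{eq les open}.
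\end{proof}

For a non-empty $C\subseteq I$, let $\G|_C=\{B\in\G:B\subseteq C\}$, considered as a
family on $C$. Let $\tau$ be a partition of $I$. Pushing forward by the forgetful maps,
and then restricting to an open set, we get a map
\[
\theta_{\G,\tau}\colon H_*(Y(\G))\to H_*\Big(\prod_{C\in\tau}Y(\G|_C)\Big)\to
\bigotimes_{C\in\tau}H_*(Y^\circ(\G|_C)).
\]
Write $\Theta_\G=(\theta_{\G,\tau})_\tau$, where $\tau$ runs over all partitions of $I$.
The main step in the proof of Theorem \ref{thm compact} is the following proposition.

\begin{prop}\label{prop key}
Let $\G$ be a non-empty family on $I$.
\begin{itemize}
\item[(a)] The map $H_*(\Mbar{}^\circ(I))\to H_*(Y^\circ(\G))$ is surjective.
\item[(b)] The map $\Theta_\G$ is injective.
\item[(c)] The map $H_*(\Mbar(I))\to H_*(Y(\G))$ is surjective.
\end{itemize}
In particular, every step gives a short exact sequence
\begin{equation}\label{eq ses}
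0\to H_*(Y(\G/A))\otimes\Hr_*(K(A))\xrightarrow{\ \iota\ }H_*(Y(\G'))
\xrightarrow{\ \pi_*\ }H_*(Y(\G))\to0 .
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop key}}

\begin{proof}
We prove the three claims together, by induction on $|I|$. For $|I|=2$ the spaces
$\Mbar(I)$ and $K(I)$ are points and $K^\circ(I)$ is empty, so the claims hold. Assume
that they hold for all smaller sets with at least two elements. The inductive step has
four parts.

\proofpart{1}{Claim (a) for $\G=\{I\}$}
Write $\Omega=K^\circ(I)$, and assume that it is not empty. The centered and normalized
configurations of rank $n$ form an open subset of a sphere, on which $O(n)$ acts freely.
So $\Omega$ is a manifold without boundary, of dimension
\[
D=n(|I|-1)-1-\dim O(n).
\]
The projection $b\colon\Mbar{}^\circ(I)\to\Omega$ is proper, and it is a homeomorphism
over the dense open set $W=\M(I)\cap\Omega$. By Lemma \ref{lem gluing},
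\[
\Mbar{}^\circ(I)\setminus W=\bigcup_A\gamma_A\big(\Mbar{}^\circ(I/A)\times\Mbar(A)\big).
\]
A semialgebraic set has the same dimension as its closure. Hence $\Mbar{}^\circ(I/A)$ is
either empty or of dimension $D-n(|A|-1)$, and $\dim\Mbar(A)=\dim K(A)$. The space $K(A)$
is the quotient of a sphere of dimension $n(|A|-1)-1$ by $O(n)$. All the orbits have
positive dimension, because $n\ge2$. Therefore $\dim\Mbar(A)\le n(|A|-1)-2$, and
\begin{equation}\label{eq codim}
\dim\big(\Mbar{}^\circ(I)\setminus W\big)\le D-2 .
\end{equation}

Let $\mathfrak o$ be the orientation local system of $\Omega$. By \eqref{eq codim} the
restriction $H_D(\Mbar{}^\circ(I);b^*\mathfrak o)\to H_D(W;\mathfrak o)$ is an
isomorphism. Let $\mu$ be the class which restricts to the fundamental class of $W$. Then
$b_*\mu=[\Omega]$, since the two classes agree on $W$ and $\dim(\Omega\setminus W)<D$. For
$\alpha\in H^*(\Omega;\mathfrak o)$ the projection formula gives
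\[
b_*(b^*\alpha\cap\mu)=\alpha\cap[\Omega].
\]
By Poincar\'e duality every element of $H_*(\Omega)$ is of this form.

\proofpart{2}{Claim (a) in general}
Let $(\G,A)$ be a step, and suppose that (a) holds for $\G$. By \eqref{eq les open}, the
space $H_*(Y^\circ(\G'))$ is spanned by the image of $H_*(\Mbar{}^\circ(I))$ and the image
of $\iota^\circ$. By (a) for $I/A$ and (c) for $A$, the map
\[
H_*\big(\Mbar{}^\circ(I/A)\times\Mbar(A)\big)\to H_*\big(Y^\circ(\G/A)\times K(A)\big)
\]
is onto. Its composition with the map to $H_*(Y^\circ(\G'))$ factors through
$H_*(\Mbar{}^\circ(I))$, by means of $\gamma_A$. So the image of $\iota^\circ$ lies in the
image of $H_*(\Mbar{}^\circ(I))$, and (a) holds for $\G'$. This proves (a) for all
non-empty families on $I$.

Claim (a) implies that $\pi^\circ_*$ is onto in every degree. We conclude that
\begin{equation}\label{eq open injective}
\iota^\circ\text{ is injective for every step on $I$ or on a subset of $I$.}
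\end{equation}

\proofpart{3}{Claim (b)}
Let first $\G=\{I\}$. For the partition into singletons, $\theta_{\G,\tau}$ is the
augmentation of $H_*(K(I))$. For the partition with one block it is the restriction to
$K^\circ(I)$. So $\Theta_\G$ is injective by Lemma \ref{lem raise}.

Now let $(\G,A)$ be a step. We claim that
\begin{equation}\label{eq theta iota}
\Theta_{\G'}\circ\iota\text{ is injective.}
\end{equation}
Let $\bar\tau$ be a partition of $I/A$, let $\tau$ be its preimage in $I$, and let
$C\in\tau$ be the block which contains $A$. We describe the forgetful maps on
$\pi^{-1}(Z)=Y(\G/A)\times K(A)$, using \eqref{eq gluing}. For a block $C'\ne C$ we have
$\G'|_{C'}=(\G/A)|_{C'}$, and the map to $Y(\G'|_{C'})$ is the forgetful map of the first
factor. For the block $C$ there are two cases.
\begin{itemize}
\item Suppose that $C=A$. Then $Y(\G'|_C)=K(A)$, and the map is the projection to the
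second factor. The block $C/A$ is a singleton, so $Y^\circ((\G/A)|_{C/A})$ is a point. Let
$j_C\colon\Hr_*(K(A))\to H_*(K^\circ(A))$ be the restriction. It is injective by Lemma
\ref{lem raise}.
\item Suppose that $C\ne A$. Then $(\G|_C,A)$ is a step on $C$, and
$(\G|_C)/A=(\G/A)|_{C/A}$. The map is the composition
\[
Y(\G/A)\times K(A)\to Y\big((\G/A)|_{C/A}\big)\times K(A)\subseteq Y(\G'|_C)
\]
of the forgetful map on the first factor with the inclusion from Lemma \ref{lem step}. Let
$j_C$ be the map $\iota^\circ$ of this step. It is injective by \eqref{eq open injective}.
\end{itemize}
In both cases, up to reordering the tensor factors,
\[
\theta_{\G',\tau}\circ\iota=(\mathrm{id}\otimes j_C)\circ
\big(\theta_{\G/A,\bar\tau}\otimes\mathrm{id}_{\Hr_*(K(A))}\big).
\]
So an element of the kernel of $\Theta_{\G'}\circ\iota$ lies in the kernel of
$\theta_{\G/A,\bar\tau}\otimes\mathrm{id}$ for every $\bar\tau$. By (b) for $I/A$ it is
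zero. This proves \eqref{eq theta iota}.

Suppose that $\Theta_\G$ is injective, and let $x\in\ker\Theta_{\G'}$. We check that
$\theta_{\G,\tau}(\pi_*x)=0$ for every partition $\tau$ of $I$. If $A$ is a block of
$\tau$, then $Y^\circ(\G|_A)=\emptyset$ and $\theta_{\G,\tau}=0$. Otherwise, for each block
$C$, the families $\G|_C$ and $\G'|_C$ either coincide or both contain $C$. Thus the
preimage of $Y^\circ(\G|_C)$ in $Y(\G'|_C)$ is $Y^\circ(\G'|_C)$, and
$\theta_{\G,\tau}\circ\pi_*$ factors through $\theta_{\G',\tau}$. It follows that
$\pi_*x=0$. Hence $x$ lies in the image of $\iota$, and $x=0$ by \eqref{eq theta iota}.
This proves (b) for $\G'$, and therefore for all non-empty families on $I$.

\proofpart{4}{Claim (c)}
By \eqref{eq theta iota} the map $\iota$ is injective for every step on $I$. So
\eqref{eq les} reduces to \eqref{eq ses}, and $\pi_*$ is onto. Composing along a chain of
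steps from $\G$ to the maximal family gives (c).
\end{proof}

\subsection{Proof of Theorems \ref{thm compact} and \ref{thm basis}}

By Lemma \ref{lem identification} it is enough to prove the corresponding statements for
all the spaces $Y(\G)$, where we use only the forests $F\subseteq\G$. In each case the
induction is on $|I|$, and for fixed $I$ along a chain of steps. The case $\G=\{I\}$ is
Proposition \ref{prop shape} together with Definition \ref{dfn chi}.

\begin{obs}\label{obs forests}
Let $(\G,A)$ be a step, and let $F\subseteq\G'$ be a forest which contains $A$. Every
other member of $F$ properly contains $A$ or is disjoint from it. Hence $d_F(A)=|A|-1$, and
\[
F\mapsto\{q(B):B\in F,\ B\ne A\}
\]
is a bijection from the set of such forests to the set of forests contained in $\G/A$. It
preserves the number of children of each $B\ne A$.
\end{obs}

\begin{proof}[Proof of Theorem \ref{thm compact}]
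By \eqref{eq ses} and Proposition \ref{prop shape}, the Poincar\'e polynomials over $\kk$
satisfy
\begin{equation}\label{eq recursion}
P_{Y(\G')}=P_{Y(\G)}+t^{-1}p^\kk_{n,|A|-1}\cdot P_{Y(\G/A)}.
\end{equation}
By Observation \ref{obs forests} the sums over forests satisfy the same recursion. This
proves (a).

For odd $p$ we have $p^{\F_p}_{n,d}=p^\Q_{n,d}$. So the Betti numbers over $\F_p$ and over
$\Q$ agree, and there is no $p$-torsion. For the prime $2$ we use the Bockstein
differential $\beta$, as in \cite{EHKR}. For a finite complex $Y$ let $h(Y)$ be the total
dimension of the homology of $(H_*(Y;\F_2),\beta)$, and let $b(Y)=\dim H_*(Y;\Q)$. Then
$h(Y)\ge b(Y)$, with equality if and only if $H_*(Y;\Z)$ has no element of order four.

Over $\F_2$ the sequence \eqref{eq ses} is a short exact sequence of complexes with respect
to $\beta$, and $\beta$ acts on the tensor product as a derivation. Therefore
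\[
h(Y(\G'))\le h(Y(\G))+\big(h(K(A))-1\big)\,h(Y(\G/A)).
\]
By induction and Proposition \ref{prop shape}, we may replace $h$ by $b$ on the right-hand
side. By \eqref{eq recursion} over $\Q$ the result is $b(Y(\G'))$. So $h=b$ for $Y(\G')$,
and all the torsion is annihilated by $2$. The formulas for $b_i$ and $c_i$ follow from the
universal coefficient theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm basis}]
Over $\F_2$ the dual of \eqref{eq ses} is
\[
0\to H^*(Y(\G))\xrightarrow{\ \pi^*\ }H^*(Y(\G'))\to H^*(Y(\G/A))\otimes\Hr^*(K(A))\to0 .
\]
By induction, the monomials whose forest does not contain $A$ form a basis of the image of
$\pi^*$. Consider a monomial whose forest $F$ contains $A$. For $B\in F\setminus\{A\}$, the
map $K(q(B))\to K(B)$ in \eqref{eq gluing} is induced by a linear injection, and
$\max Q_B\le d_F(B)\le|q(B)|-1$. By Observation \ref{obs chi}, the restriction of the
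monomial to $Y(\G/A)\times K(A)$ is
\[
\Big(\prod_{B\in F\setminus\{A\}}\chi_{q(B),Q_B}\Big)\otimes\chi_{Q_A}.
\]
By Observation \ref{obs forests} and induction, these classes form a basis of the last term
of the sequence.
\end{proof}

\begin{rmk}\label{rmk n=1}
For $n=1$ the bound \eqref{eq codim} fails, and so does formula \eqref{eq forest formula}.
For $\overline M_{0,6}(\R)$ and $\kk=\Q$ the formula would give $1+10t+10t^2+t^3$, while
the Poincar\'e polynomial is $1+10t+9t^2$ by \cite{EHKR}. Theorem \ref{thm compact} shows
that no such cancellation occurs for $n=5,9,13,\dots$.
\end{rmk}

\section{The homotopy type of the open moduli space}\label{sec open}

Let $\ell\ge5$, $m=\ell-1$ and $N=\ell-3$. For a Euclidean space $V$, possibly zero, put
$e=(1,0)\in\R\oplus V$. Let $\mathcal C(V)$ be the space of configurations of distinct
points $y_i=(s_i,w_i)\in\R\oplus V$, for $1\le i\le m$, with $y_1=0$ and $y_2=e$. It is an
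open subset of $(\R\oplus V)^N$. The similarity group of $\R^n$ acts transitively on pairs
of distinct points, with stabilizer $O(n-1)$. Hence
\begin{equation}\label{eq slice}
\M_\ell(S^n)=\mathcal C(\R^{n-1})/O(n-1).
\end{equation}

Let $\Phi$ be the set of maps $\phi\colon S_\phi\to\{1,\dots,m\}$, defined on a subset
$S_\phi\subseteq\{3,\dots,m\}$, such that $\phi(i)<i$ for all $i\in S_\phi$. Write
$c(\phi)=|S_\phi|$. Exactly $a_c$ elements of $\Phi$ have $c(\phi)=c$. We attach two
$O(V)$-equivariant based maps to each $\phi$.

Stereographic projection identifies the unit sphere of $\R\oplus V$, based at $-e$, with
$V^+$. The directions of the vectors $y_i-y_{\phi(i)}$, for $i\in S_\phi$, therefore define
a map
\[
g_\phi\colon\mathcal C(V)_+\to\bigwedge_{i\in S_\phi}V^+=\big(V^{c(\phi)}\big)^+ .
\]
Next, let $T_\phi\cong\R^N\oplus V^{N-c(\phi)}$ be the linear subspace of $(\R\oplus V)^N$
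given by $w_i=w_{\phi(i)}$ for $i\in S_\phi$. Put
\[
O_\phi=\{y\in T_\phi\cap\mathcal C(V):\ s_i>s_{\phi(i)}\text{ for all }i\in S_\phi\}.
\]
This set is open in $T_\phi$. It is also closed in $\mathcal C(V)$, since it is the locus
where all the above directions equal $e$. Collapsing its complement in $T_\phi^+$ gives a map
\[
h_\phi\colon T_\phi^+\to O_\phi^+\subseteq\mathcal C(V)^+ .
\]
Let $h$ be the wedge of the maps $h_\phi$. Let $g$ be the sum of the maps $\Sigma^2g_\phi$,
formed with the first suspension coordinate in a fixed order.

\begin{prop}\label{prop equivariant}
The maps
\[
h\colon\bigvee_{\phi\in\Phi}T_\phi^+\to\mathcal C(V)^+,\qquad
g\colon\Sigma^2\big(\mathcal C(V)_+\big)\to\bigvee_{\phi\in\Phi}\Sigma^2\big(V^{c(\phi)}\big)^+
\]
are $O(V)$-equivariant homotopy equivalences.
\end{prop}

\begin{proof}
\proofpart{1}{The maps are isomorphisms on integral homology}
We recall the argument of Arnold and Cohen \cite{Arnold,Cohen}, which also applies to $V=0$.
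Forgetting $y_m,y_{m-1},\dots,y_3$ in turn presents $\mathcal C(V)$ as a tower of fiber
bundles \cite{FN}, with fibers $(\R\oplus V)\setminus\{y_1,\dots,y_{i-1}\}$. For $j<i$ let
$\omega_{ij}$ be the pullback of a generator of $\Hr^{\dim V}(V^+;\Z)$ by the direction of
$y_i-y_j$. The classes $1,\omega_{i1},\dots,\omega_{i,i-1}$ restrict to a basis of the
cohomology of the fiber. When $V=0$ the class $\omega_{ij}$ is the indicator function of
$s_i>s_j$, and the fiber consists of $i$ intervals, so this is still true. By the
Leray--Hirsch theorem the products
\[
\omega_\phi=\prod_{i\in S_\phi}\omega_{i\phi(i)},\qquad\phi\in\Phi,
\]
form a basis of $H^*(\mathcal C(V);\Z)$. The class $\omega_\phi$ is the pullback of a
generator by $g_\phi$. Thus $g$ is an isomorphism on cohomology. The homology groups are
finitely generated, so it is an isomorphism on homology as well.

Near $O_\phi$, local coordinates for the directions are
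$(w_i-w_{\phi(i)})/(s_i-s_{\phi(i)})$. They are positive multiples of the linear equations
of $T_\phi$. So $O_\phi$ is a regular fiber of $g_\phi$, and its orientation as a fiber is
the restriction of an orientation of $T_\phi$. It follows that $(h_\phi)_*[T_\phi^+]$ is
Poincar\'e dual to $\pm\omega_\phi$. By Poincar\'e duality on the oriented manifold
$\mathcal C(V)$, these classes form a basis of $\Hr_*(\mathcal C(V)^+;\Z)$. Thus $h$ is an
isomorphism on homology.

\proofpart{2}{The maps are homotopy equivalences}
The source and the target of $g$ are double suspensions, so they are simply connected. The
source of $h$ is a wedge of spheres of dimension at least $N\ge2$. Its target is the quotient
of the sphere $((\R\oplus V)^N)^+$ by the union of the collision subspaces and the point
$\infty$. Since $N\ge2$, each of these affine subspaces has positive dimension, so the union
is connected and the quotient is simply connected. By Part 1 and Whitehead's theorem, $g$ and
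$h$ are homotopy equivalences.

\proofpart{3}{Equivariance}
Let $\Gamma\subseteq O(V)$ be a closed subgroup. The restrictions of $g$ and $h$ to the
$\Gamma$-fixed sets are the maps $g$ and $h$ of the Euclidean space $V^\Gamma$. By Part 2 they
are homotopy equivalences. All four spaces have the homotopy type of $O(V)$-CW complexes,
because smooth manifolds and compact semialgebraic pairs with a compact group action admit
equivariant CW structures \cite{Illman,PS}. The equivariant Whitehead theorem
\cite[Chapter I]{May} states that an equivariant map between such spaces which is a weak
equivalence on the fixed set of every closed subgroup is an equivariant homotopy equivalence.
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm open}]
Take $V=\R^{n-1}$ in Proposition \ref{prop equivariant} and pass to orbit spaces. The group
acts trivially on $\R^N$ and on the suspension coordinates, and $V^c/O(V)=X_{n-1,c}$. Together
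with \eqref{eq slice} this gives the two homotopy equivalences. The statements about homology
follow from Proposition \ref{prop shape}.
\end{proof}

\section{Computations and applications}\label{sec computations}

\subsection{The compactification}

Formula \eqref{eq forest formula} can be written in terms of generating functions, in the form
used over $\Q$ in \cite[Theorem H]{BS}. Let $E(z)$ be the power series without constant term
which solves
\[
E=\sum_{a\ge2}t^{-1}p^\kk_{n,a-1}(t)\,\frac{(z+E)^a}{a!}.
\]
It is the exponential generating function of the forests which contain the whole set. Hence
$P^\kk_{m+1}(t)$ is the coefficient of $z^m/m!$ in $\exp(z+E)$.

\begin{ex}
Let $n=3$. A vertex of a forest contributes only if it has at least five children. For $\ell=7$
the non-zero groups of positive degree are
\[
H_8(\Mbar_7(S^3);\Z)=\Z^6\oplus\Z/2,\qquad H_{10}(\Mbar_7(S^3);\Z)=\Z/2 .
\]
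For $\ell=8$ they are
\begin{center}
\begin{tabular}{c|ccccc}
\toprule
$i$ & $8$ & $10$ & $11$ & $12$ & $14$\\
\midrule
$H_i(\Mbar_8(S^3);\Z)$ & $\Z^{21}\oplus(\Z/2)^8$ & $\Z\oplus(\Z/2)^8$ & $\Z/2$ & $\Z/2$ & $\Z$\\
\bottomrule
\end{tabular}
\end{center}
\end{ex}

\subsection{The spaces $\M_9(S^3)$ and $\M_9(S^4)$}

For $\ell=9$ we have $(a_0,\dots,a_6)=(1,27,295,1665,5104,8028,5040)$. Theorem \ref{thm open}
gives the following integral Borel--Moore homology groups. Those which are not listed vanish.
\begin{center}
\begin{tabular}{c|ccccccc}
\toprule
$i$ & $6$ & $11$ & $12$ & $13$ & $14$ & $15$ & $16$\\
\midrule
$\M_9(S^3)$ & $\Z^{5040}$ & $\Z^{1988}$ & $(\Z/2)^{323}$ & $(\Z/2)^{28}$ & $\Z/2$ & $\Z^{28}$ & $\Z/2$\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{c|cccccc}
\toprule
$i$ & $6$ & $15$ & $17$ & $18$ & $19$ & $21$\\
\midrule
$\M_9(S^4)$ & $\Z^{5040}$ & $\Z^{295}\oplus(\Z/2)^{28}$ & $\Z\oplus(\Z/2)^{28}$ & $\Z/2$ & $\Z/2$ & $\Z$\\
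\bottomrule
\end{tabular}
\end{center}
The ranks are the dimensions of $H^i_c(-;\Q)$. Their alternating sums are $3024$ and $4743$, in
agreement with the formula for the Euler characteristic in \cite[Theorem C]{BS}.

\subsection{Oriented shapes in three-space}

In Proposition \ref{prop equivariant} we may also divide by a closed subgroup of $O(V)$. Let
$\mathcal S_m$ be the space of $m$ distinct points in $\R^3$ up to orientation-preserving
similarity. It is the collision-free shape space of the spatial $m$-body problem.

\begin{cor}
Let $m\ge4$, and define the numbers $a_c$ with $\ell=m+1$. The integral homology of
$\mathcal S_m$ is free, and its Poincar\'e polynomial is
\[
1+\sum_{c=2}^{m-2}a_c\,(t^3+t^5+\dots+t^{2c-1}).
\]
\end{cor}

\begin{proof}
We have $\mathcal S_m=\mathcal C(\R^2)/SO(2)$. For $c\ge1$ the quotient $((\R^2)^c)^+/SO(2)$ is the
unreduced suspension of $\C P^{c-1}$, and for $c=0$ it is $S^0$. Now apply the equivalence $g$ of
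Proposition \ref{prop equivariant}.
\end{proof}

\end{document}
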